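\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm-lie}}
\newtheorem*{thmB}{Theorem \ref{thm-main}}
\newtheorem*{thmC}{Theorem \ref{thm-sharp}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hL}{\widehat{\mathbb{L}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
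\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\LN}{\mathcal{LN}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\DGL}{\mathsf{DGL}}
\newcommand{\CDGC}{\mathsf{CDGC}}

\title{Neisendorfer's algebraic models beyond nilpotency and finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\infty$-category of locally nilpotent rational pointed spaces is equivalent to that of dg Lie algebras with locally nilpotent homology, with no finite type hypothesis. The equivalence matches the homology-local objects on both sides, and these are also modelled by cocommutative dg coalgebras and by linearly compact commutative dg algebras. This extends the equivalences of Neisendorfer and Stonek for nilpotent spaces of finite type. We also show that, among classes of coalgebras with a certain closure property, ours is the largest to which those equivalences extend. In particular, they do not extend to all connected coalgebras.
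\end{abstract}

\maketitle

\section{Introduction}

Rational homotopy theory has two classical algebraic descriptions. Quillen \cite{Quillen} modelled simply-connected rational spaces by differential graded Lie algebras (\emph{dgl}s) and by cocommutative differential graded coalgebras (\emph{cdgc}s). Sullivan's commutative differential graded algebras (\emph{cdga}s) \cite{Sullivan,BG} allow nilpotent spaces, at the price of a finite type hypothesis. Neisendorfer \cite{Neisendorfer} brought the two together, and Stonek \cite[Thm.~7.3]{Stonek} recently lifted his result from homotopy categories to $\infty$-categories. The outcome is an equivalence, contravariant for cdgas, between the $\infty$-categories of:
\begin{enumerate}
\item pointed connected nilpotent rational spaces of finite type,
\item connected cdgas with a minimal model of finite type,
\item connected cdgcs with a minimal model of finite type,
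\item dgls whose homology is nilpotent and of finite type.
\end{enumerate}

Finite type can be avoided by working with the \emph{complete} dgls of \cite{BFMT}, which carry a filtration as part of their structure. F\'elix, Fuentes and Murillo \cite{FFM} proved that the homologically nilpotent ones model nilpotent rational spaces of arbitrary type. Moreno-Fern\'andez and Stonek \cite[Thm.~4.4]{MFS} expressed this as a partial Quillen equivalence, and Campos and Fuentes \cite{CF} gave unpointed models. Complete models exist for every space, but what they recover is its Bousfield--Kan $\Q$-completion, and the equivalences of \cite{FFM,MFS} concern nilpotent spaces.

This leads to the question: \textbf{how far beyond nilpotent spaces do Neisendorfer's equivalences extend?}

Call a connected space $X$ \emph{locally nilpotent} if every finitely generated subgroup of $\pi_1X\ltimes\pi_nX$ is nilpotent, for all $n\geq2$. Define locally nilpotent dgls in the same way, using the Lie algebras $H_0L\ltimes H_nL$. Our first result links spaces with ordinary, unfiltered dgls.

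\begin{thmA}
The equivalence between \textup{(4)} and \textup{(1)} extends to an equivalence $\Phi$ between the $\infty$-categories of locally nilpotent dgls and of locally nilpotent rational pointed connected spaces. It satisfies $\pi_1\Phi(L)\cong\exp H_0L$ and $\pi_{n+1}\Phi(L)\cong H_nL$.
\end{thmA}

This covers spaces that are lost under $\Q$-completion, such as aspherical spaces with non-trivial perfect fundamental group (Remark~\ref{rmk-mclain}).

A cdgc up to quasi-isomorphism can only see a dgl up to Chevalley--Eilenberg homology. To bring in coalgebras we must therefore restrict to the \emph{local} dgls, the analogues of Bousfield's $H\Q$-local spaces. Each connected cdgc corresponds to a local dgl, whose homology we call its \emph{homotopy Lie algebra}. We prove that $\Phi$ preserves and reflects locality, and obtain the main theorem.

\begin{thmB}
The equivalences between \textup{(1)--(4)} extend to equivalences, contravariant for cdgas, between the $\infty$-categories of:
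\begin{enumerate}
\item[$(1')$] locally nilpotent $H\Q$-local pointed connected spaces,
\item[$(2')$] connected linearly compact cdgas with locally nilpotent homotopy Lie algebra,
\item[$(3')$] connected cdgcs with locally nilpotent homotopy Lie algebra,
\item[$(4')$] locally nilpotent local dgls.
\end{enumerate}
\end{thmB}

These contain all nilpotent objects, of finite type or not, as well as non-nilpotent ones (Remark~\ref{rmk-example}). One might hope to go on and match all connected cdgcs with all $H\Q$-local connected spaces. This is impossible, and local nilpotency is the exact boundary in the following sense. Call a class of local dgls \emph{hereditary} if, whenever it contains $L$, it contains every local Lie subalgebra of $H_0L\ltimes H_nL$ for every $n\geq0$. The classes (4) and $(4')$ are hereditary, and so is the class of all local dgls.

\begin{thmC}
Let $\Y$ be a hereditary class of local dgls containing \textup{(4)}. The equivalence between \textup{(4)} and \textup{(1)} extends to a fully faithful functor from $\Y$ to pointed connected spaces if and only if every object of $\Y$ is locally nilpotent.
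\end{thmC}

We do not claim that Theorem~\ref{thm-lie} is maximal among dgls that are not local.

Several ingredients come from earlier work. In degree zero, Theorem~\ref{thm-lie} is Malcev's correspondence \cite{Malcev,Stewart}. A reduction to finite type through filtered colimits is also used in \cite{FFM}. Our criterion for locality combines Bousfield's description of local spaces by their homotopy groups \cite[Thm.~5.5]{Bousfield} with the idea, due to Dror Farjoun, Orr and Shelah \cite{FOS}, that homology localization of groups is an algebraic closure. We prove the version we need, for spaces and dgls at once. On homotopy categories, the comparison of all connected cdgcs with a class of dgls is already in \cite{Neisendorfer}. Our obstruction lives in the second cohomology of the completed lamplighter Lie algebra; the second homology of lamplighter completions was exploited for other purposes in \cite{IM,IMZ}.

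The paper is arranged as follows. Section~2 approximates locally nilpotent objects by nilpotent ones of finite type, and Section~3 constructs $\Phi$. Section~4 describes locality by systems of equations and shows that $\Phi$ respects it. Section~5 contains the obstruction. Section~6 brings in coalgebras and assembles the results.

\subsection{Notations and conventions}
The ground field is $\Q$ and dgls are non-negatively graded. A \emph{Lie algebra} is a dgl concentrated in degree $0$, and $V[n]$ is the abelian dgl given by a vector space $V$ in degree $n$. We write $\gamma_k$ for the lower central series and $(a,b)=aba^{-1}b^{-1}$ for group commutators. The free Lie algebra on a set $S$ is $\LL(S)$. For $T$ finite, $\hL(T)$ is the completion of $\LL(T)$ with respect to bracket length.

A group or Lie algebra is \emph{locally nilpotent} if its finitely generated subgroups or subalgebras are nilpotent. The Baker--Campbell--Hausdorff formula turns a locally nilpotent Lie algebra $\g$ into a group $\exp\g$. \emph{Malcev's correspondence} \cite{Malcev,Stewart} states that $\exp$ is an equivalence from locally nilpotent Lie algebras to uniquely divisible locally nilpotent groups, which preserves and reflects nilpotency.

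Let $\Sp$ be the $\infty$-category of pointed connected spaces. Let $\D$ and $\CDGC_1^\infty$ be the $\infty$-categories obtained by inverting quasi-isomorphisms in the categories $\DGL$ of dgls and $\CDGC_1$ of connected cdgcs. We write $[X,Y]=\pi_0\Map(X,Y)$. In the cobar/Chevalley--Eilenberg adjunction $\Lc:\CDGC_1\rightleftarrows\DGL:\C$, the unit and counit are quasi-isomorphisms, and $\C$ preserves quasi-isomorphisms \cite[Props.~4.1, 4.4a]{Neisendorfer}.

\section{Locally nilpotent objects}

In this section we set up a common language for spaces and dgls, and show that truncated locally nilpotent objects are exactly the ind-objects in truncated nilpotent objects of finite type.

\subsection{Spaces and dgls}
Throughout, $\A$ stands for either of the presentable $\infty$-categories $\Sp$ and $\D$. For $n\geq0$, put $h_nX=\pi_{n+1}X$ for a space and $h_nX=H_nX$ for a dgl. Thus $h_0X$ is a group or a Lie algebra, which acts on each $h_nX$. Put
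\[\Gamma_0X=h_0X,\qquad \Gamma_nX=h_0X\ltimes h_nX\quad(n\geq1).\]

For a set $S$, let $F(S)\in\A$ be $\bigvee_SS^1$ or $\LL(S)$, and let $U=\Map(F(*),-)$. So $UX$ is $\Omega X$, or the Dold--Kan space of the complex $X$, and $\pi_nUX=h_nX$. The functor $U$ is conservative and preserves limits and filtered colimits. Hence filtered colimits commute with finite limits in $\A$.

We say $X$ is \emph{$n$-truncated} if $h_kX=0$ for $k>n$, and write $\tau_n$ for the truncation functor. Sending $X$ to $(\tau_nX)_n$ identifies $\A$ with the $\infty$-category of Postnikov towers.

Let $X^{S^n}$ be the limit in $\A$ of the constant diagram with value $X$ indexed by $S^n$. It is the base component of the free mapping space, or the connective cover of $H^*(S^n;\Q)\otimes X$. In both cases
\begin{equation}\label{eq-cotensor}
h_0(X^{S^n})\cong\Gamma_nX\qquad(n\geq1).
\end{equation}

Write $\HH_*X$ for the rational homology of a space, or for $H_*(\C X)$ if $X$ is a dgl, and $\HH^*X$ for the dual cohomology. Then $\HH_1X=(h_0X)_{\mathrm{ab}}\otimes\Q$. For a dgl $L$, the complex $s^{-1}\overline{\C L}$ is the abelianization of the cofibrant replacement $\Lc\C L$. Abelianization is left Quillen, so $L\mapsto s^{-1}\overline{\C L}$ preserves colimits of $\infty$-categories and
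\begin{equation}\label{eq-rep}
[L,V[n]]\cong\Hom(\HH_{n+1}L,V).
\end{equation}

\begin{definition}
An object $X\in\A$ is \emph{(locally) nilpotent} if every $\Gamma_nX$ is (locally) nilpotent. A locally nilpotent space is \emph{rational} if its homotopy groups are uniquely divisible. We let $\LN\subset\A$ be the full subcategory of locally nilpotent objects, required to be rational if $\A=\Sp$. We let $\N\subset\LN$ consist of the nilpotent objects of finite type, that is, of (1) or (4) above. The subcategories of $n$-truncated objects are $\LN_n$ and $\N_n$. A superscript $\Sp$ or $\D$ indicates the ambient category.
\end{definition}

If $X\in\LN^\Sp$, then each $\Gamma_nX$ is uniquely divisible. Indeed, for $g\in\pi_1X$ the operator $g-1$ on $\pi_{n+1}X$ is locally nilpotent, so $1+g+\dots+g^{k-1}$ is invertible.

The following is our starting point.

\begin{theorem}[{\cite[Thms.~6.5, 7.3]{Stonek}, after \cite{Neisendorfer}}]\label{thm-known}
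The functor $\C$ induces an equivalence from $\N^\D$ to the full subcategory \textup{(3)} of $\CDGC_1^\infty$. Following it by linear duality and by derived Sullivan realization gives an equivalence $\Phi_0:\N^\D\to\N^\Sp$. Every $L\in\N^\D$ is quasi-isomorphic to a dgl that is free on a graded vector space of finite type, namely $\Lc M$ for $M$ the minimal model of $\C L$.
\end{theorem}

For a finite-dimensional nilpotent Lie algebra $\g$, the cdga $\C(\g)^*$ is a minimal Sullivan algebra, and its realization is the Maurer--Cartan space of $\g$. Hence, by \cite[Thm.~1.1]{Berglund},
\begin{equation}\label{eq-exp}
\Phi_0(\g)\simeq B\exp\g\quad\text{naturally in }\g.
\end{equation}

\subsection{Approximation by objects of finite type}
The subcategory $\N\subset\A$ is closed under truncations and pullbacks. For pullbacks of spaces see \cite[Sects.~4.4, 6.2]{MP}. For dgls, use that the Mayer--Vietoris sequence is a sequence of modules over $H_0$ of the pullback.

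\begin{lemma}\label{lem-compact}
Let $N\in\N_n$, and let $(Y_j)$ be a filtered diagram in $\N_n$ with colimit $Y$ in $\A$. Then $\varinjlim_j\Map(N,Y_j)\to\Map(N,Y)$ is an equivalence.
\end{lemma}

\begin{proof}
It suffices to find a compact $K\in\A$ and a map $K\to N$ such that $\Map(N,Z)\to\Map(K,Z)$ is an equivalence for $Z=Y$ and for $Z=Y_j$. All these $Z$ are $n$-truncated.

$\bullet$ For dgls, represent $N$ by a dgl that is free on a graded vector space of finite type. Let $K$ be the sub-dgl generated by the generators of degree $\leq n+1$. It is a finite cell object, hence compact, and $\tau_nK\simeq N$.

$\bullet$ For spaces, $N$ is the rationalization of a nilpotent space $N'$ with finitely generated homotopy groups. To build $N'$, go up a principal refinement of the Postnikov tower of $N$, and replace each $k$-invariant by a non-zero multiple which is integral. We may take $N'$ to have finite skeleta \cite[Thm.~4.5.2]{MP}. Its $(n+2)$-skeleton $K$ is compact, and $\Map(N',Z)\simeq\Map(K,Z)$.

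Next, the power maps $\omega\mapsto\omega^k$, $k\geq1$, are self-equivalences of each $\Omega Y_j$, and therefore of $\Omega Y$. Casacuberta and Peschke \cite{CP} proved that the localization of $\Sp$ onto the spaces with this property agrees with rationalization on nilpotent spaces; see also \cite{Ivanov}. Hence $\Map(N,Z)\simeq\Map(N',Z)$.
\end{proof}

\begin{proposition}\label{prop-ind}
The colimit functor $\Ind(\N_n)\to\A$ is fully faithful, with essential image $\LN_n$. Moreover, $\LN$ is closed under finite limits in $\A$.
\end{proposition}

\begin{proof}
Full faithfulness follows from Lemma~\ref{lem-compact}. Let $\I_n$ be the essential image. Local nilpotency and unique divisibility pass to filtered colimits, so $\I_n\subset\LN_n$.

\underline{$\I_n$ is closed under pullbacks}: A cospan in $\Ind(\N_n)$ is a filtered colimit of cospans in $\N_n$ \cite[Prop.~5.3.5.15]{HTT}. Filtered colimits commute with pullbacks in $\A$, and $\N_n$ is closed under pullbacks.

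\underline{A pullback square}: Let $X\in\LN_n$ with $n\geq1$, and put $G=h_0X$ and $M=h_nX$. We claim that
\begin{equation}\label{eq-postnikov}
X\simeq\tau_{n-1}X\times_{E(G,M)}\tau_0X,
\end{equation}
where $E(G,M)$ is the twisted Eilenberg--Mac Lane space with $\pi_1=G$ and $\pi_{n+2}=M$, or the dgl $G\ltimes M[n+1]$. For spaces this is the twisted $k$-invariant \cite[Sect.~VI.5]{GJ}.

For dgls, we may assume $X_k=0$ for $k>n$. Then $M$ is the ideal of $n$-cycles, and $X$ acts on it through $G$. Form the dgl $\widetilde X=X\oplus sM$, with $d(sm)=m$ and $[sM,sM]=0$. It is quasi-isomorphic to $X/M\simeq\tau_{n-1}X$. The evident map $\widetilde X\to G\ltimes M[n+1]$ is surjective, hence a fibration, and the preimage of $G$ is $X$. This proves \eqref{eq-postnikov}.

\underline{$\LN_n\subset\I_n$}: We use induction on $n$. A locally nilpotent Lie algebra is the filtered union of its finitely generated subalgebras, which are nilpotent and finite-dimensional. Together with Malcev's correspondence, this settles $n=0$.

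Let $n\geq1$. If $G\ltimes M$ is a Lie algebra, a finite subset of $G$ and a finite subset of $M$ generate a finite-dimensional nilpotent subalgebra of the form $G_j\ltimes M_j$. If it is a group, apply this to the corresponding Lie algebra. In both cases $E(G,M)=\varinjlim_jE(G_j,M_j)$ lies in $\I_{n+1}$. By induction, so do $\tau_{n-1}X$ and $\tau_0X$. Hence $X\in\I_{n+1}$ by \eqref{eq-postnikov}. Since $\tau_n$ preserves filtered colimits and takes $\N_{n+1}$ to $\N_n$, we get $X=\tau_nX\in\I_n$.

\underline{Finite limits}: An object is in $\LN$ if and only if all its truncations are. The $n$-truncation of a pullback depends only on the $(n+1)$-truncations of its terms, so the first step applies.
\end{proof}

\section{Lie models for locally nilpotent spaces}

We now extend $\Phi_0$, first along filtered colimits and then along Postnikov towers.

\begin{theorem}\label{thm-lie}
The functor $\Phi_0$ extends to an equivalence of $\infty$-categories $\Phi:\LN^\D\to\LN^\Sp$. For all $n\geq0$, and naturally in $L$:
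\begin{enumerate}
\item[(a)] $\Omega\Phi(L)\simeq UL$ as pointed spaces, so $\pi_{n+1}\Phi(L)\cong H_nL$;
\item[(b)] $\Gamma_n\Phi(L)\cong\exp\Gamma_nL$ as groups;
\item[(c)] $H_n(\Phi(L);\Q)\cong H_n(\C L)$.
\end{enumerate}
In particular, $L$ is nilpotent if and only if $\Phi(L)$ is.
\end{theorem}

\begin{proof}
By \eqref{eq-exp}, $\Phi_0$ takes $\LL(*)=\Q$ to the rational circle $S^1_\Q$, which is a telescope of self-maps of $S^1$. For $X\in\LN^\Sp$, the power maps of $\Omega X$ are equivalences, since $X$ is a limit of filtered colimits of nilpotent rational spaces. Thus
\begin{equation}\label{eq-circle}
\Map(S^1_\Q,X)\simeq\Omega X.
\end{equation}
It follows that $U\Phi_0\simeq U$. So $\Phi_0$ restricts to equivalences $\N_n^\D\simeq\N_n^\Sp$. It commutes with $\tau_n$, because $\tau_n$ is left adjoint to the inclusion $\N_n\subset\N$.

By Proposition~\ref{prop-ind}, the equivalence $\Ind(\Phi_0)$ restricts to an equivalence
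\[\Phi_b:\bigcup_n\LN_n^\D\longrightarrow\bigcup_n\LN_n^\Sp\]
which matches $\LN_n^\D$ with $\LN_n^\Sp$ for every $n$. Taking Postnikov towers identifies $\LN$ with the $\infty$-category of towers $(X_n)_n$ in $\bigcup_n\LN_n$ in which $X_n\in\LN_n$ and each $X_{n+1}\to X_n$ is universal among maps to objects of $\LN_n$. This description is invariant under $\Phi_b$. Hence
\[\Phi(L)=\varprojlim_n\Phi_b(\tau_nL)\]
defines an equivalence. For $L\in\N^\D$ it gives $\varprojlim_n\tau_n\Phi_0(L)\simeq\Phi_0(L)$, naturally in $L$.

(a) This follows from $\Phi(\Q)\simeq S^1_\Q$ and \eqref{eq-circle}.

(b) On $\LN_0^\D$, both $\Phi_b$ and $B\exp$ preserve filtered colimits, so they agree by \eqref{eq-exp}. Therefore $\pi_1\Phi(L)\cong\pi_1\Phi_b(\tau_0L)\cong\exp H_0L$, which is the case $n=0$. For $n\geq1$, note that $\Phi$ is an equivalence between full subcategories that are closed under finite limits. So $\Phi(L^{S^n})\simeq\Phi(L)^{S^n}$. Apply the case $n=0$ to $L^{S^n}$ and use \eqref{eq-cotensor}.

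(c) By (a) and (b), $\Phi(V[n])\simeq K(V,n+1)$ naturally in $V$. By \eqref{eq-rep}, the spaces $\HH_{n+1}L$ and $\HH_{n+1}\Phi(L)$ then corepresent the same functor.

The last assertion follows from (b).
\end{proof}

\begin{remark}\label{rmk-mclain}
Let $\g$ be McLain's Lie algebra, spanned by the matrix units $e_{ij}$ with $i<j$ in $\Q$. It is locally nilpotent. It is also perfect, since $e_{ij}=[e_{ik},e_{kj}]$ for $i<k<j$. So $\Phi(\g)=B\exp\g$ has vanishing first rational homology, and its $\Q$-completion is simply-connected \cite[Ch.~I, Sect.~6]{BK}. Hence this space is not recovered by the complete models of \cite{FFM,CF}, although it has a dgl model by Theorem~\ref{thm-lie}.
\end{remark}

\section{Homology localization}

A map in $\A$ is a \emph{homology equivalence} if it induces an isomorphism on $\HH_*$. An object $X$ is \emph{local} if $\Map(-,X)$ inverts all homology equivalences. Every object admits a homology equivalence to a local object, its \emph{localization}. For spaces this is Bousfield's theorem \cite{Bousfield}, and the local objects are the $H\Q$-local spaces. For dgls it follows from \cite[Props.~5.5.4.15, 5.5.4.16]{HTT}, since $L\mapsto s^{-1}\overline{\C L}$ preserves colimits.

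Locality refers to objects that are not locally nilpotent, so it is not formal that $\Phi$ respects it. We prove this by translating locality into the solvability of equations.

\subsection{Closed groups and Lie algebras}

\begin{definition}
An endomorphism $\varphi$ of the free group or free Lie algebra on a set $S$ is \emph{nonsingular} if it induces an automorphism of the rational abelianization $\Q^{(S)}$. A group or Lie algebra $G$ is \emph{closed} if precomposition $\varphi^*:G^S\to G^S$ is bijective for every set $S$ and every nonsingular $\varphi$.
\end{definition}

We state the next lemma for groups. It holds for Lie algebras with the same proof, reading sums for products and brackets for commutators, and taking all exponents equal to $1$.

\begin{lemma}\label{lem-closed}
Let $G$ be closed.
\begin{enumerate}
\item Consider a system of equations $x_s^{k_s}=c_sw_s$, $s\in S$, where $k_s\geq1$, $c_s\in G$, and $w_s$ is a product of commutators whose entries are unknowns or elements of $G$. It has exactly one solution in $G$.
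\item If $G'$ is closed and $f:G\to G'$ is surjective on rational abelianizations, then $f$ is surjective.
\item If $K\subset G$ is a subgroup and every element of $K$ has a positive power in $[G,K]$, then $K$ is trivial. (For Lie algebras: a subspace $K$ with $K\subset[G,K]$ is zero.)
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the free group on $S\sqcup G$, define $\varphi(x_s)=x_s^{-k_s}c_sw_s$ and $\varphi(c)=c$ for $c\in G$. It is nonsingular. The solutions are the preimages under $\varphi^*$ of the point $((1)_{s\in S},(c)_{c\in G})$.

(2) For each $b\in G'$, write $b^{k_b}=f(c_b)\prod_i(b_i,b_i')$ with $k_b\geq1$ and $c_b\in G$. The system $x_b^{k_b}=c_b\prod_i(x_{b_i},x_{b_i'})$ has a solution $(x_b)$ in $G$. Its image system in $G'$ is solved both by $(f(x_b))_b$ and by $(b)_b$. Hence $f(x_b)=b$.

(3) For each $a\in K$, write $a^{k_a}=\prod_i(g_i,a_i)^{\pm1}$ with $g_i\in G$ and $a_i\in K$. The system $x_a^{k_a}=\prod_i(g_i,x_{a_i})^{\pm1}$ is solved both by $x_a=a$ and by $x_a=1$.
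\end{proof}

\begin{lemma}\label{lem-nilclosed}
Nilpotent Lie algebras are closed, and so are their inverse limits.
\end{lemma}

\begin{proof}
Let $A$ be the center of a nilpotent $\g$. For $x\in\g^S$ and $a\in A^S$ we have $\varphi^*(x+a)=\varphi^*(x)+\varphi^*(a)$. The map $\varphi^*$ is bijective on $A^S=\Hom(\Q^{(S)},A)$ by nonsingularity, and on $(\g/A)^S$ by induction on the class. So it is bijective on $\g^S$. Closedness clearly passes to limits.
\end{proof}

\subsection{A criterion for locality}

\begin{proposition}\label{prop-local}
An object $X\in\A$ is local if and only if $\Gamma_nX$ is closed for every $n\geq0$.
\end{proposition}

\begin{proof}
A nonsingular $\varphi$ defines a homology equivalence $F(S)\to F(S)$. Say that $X$ satisfies $(*)$ if $\Map(-,X)$ inverts all these maps. Local objects satisfy $(*)$, and $(*)$ is stable under limits.

\underline{$(*)$ holds if and only if every $\Gamma_nX$ is closed}: Let $W=\Map(F(S),X)=(UX)^S$. Then $\pi_0W=(\Gamma_0X)^S$. By \eqref{eq-cotensor}, the set of free homotopy classes of maps $S^n\to W$ is $[F(S),X^{S^n}]=(\Gamma_nX)^S$ for $n\geq1$. These identifications are compatible with $\varphi^*$. The components of $W$ are simple, so that set is also the disjoint union of the groups $\pi_n(W,c)$ over $c\in\pi_0W$. Hence $\varphi^*$ is an equivalence of $W$ exactly when it is bijective on every $(\Gamma_nX)^S$.

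It remains to show that $(*)$ implies locality. Let $X$ satisfy $(*)$, and let $f:X\to Y$ be its localization. By Lemma~\ref{lem-closed}(2), $h_0f$ is surjective. Let $I$ be the fiber of $f$ in $\A$. If $f$ is not an equivalence, there is a least $n\geq0$ such that $K=h_nI$ is non-trivial.

\underline{The rational coinvariants of $K$ under $h_0X$ vanish}: For spaces, the relative Hurewicz theorem \cite[Thm.~4.37]{Hatcher} identifies the quotient of $K=\pi_{n+2}(Y,X)$ by the action of $\pi_1X$ with $H_{n+2}(Y,X;\mathbb Z)$. This is a torsion group.

For dgls, represent $f$ by a fibration. It is surjective, since $H_0f$ is, and $I$ is its kernel. Replace $I$ by the quasi-isomorphic ideal consisting of its $n$-cycles and its elements of degree $>n$, and replace $Y$ by the corresponding quotient of $X$. The kernel of $\C X\to\C Y$ is acyclic. It vanishes in degrees $\leq n$, it is $sI_n$ in degree $n+1$, and it is $sI_{n+1}\oplus(sX_0\wedge sI_n)$ in degree $n+2$. Therefore $I_n=dI_{n+1}+[X_0,I_n]$, that is, $K=[H_0X,K]$.

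\underline{Conclusion}: The object $Z=X\times_YX$ satisfies $(*)$, so $\Gamma_nZ$ is closed. The first projection $Z\to X$ has fiber $I$ and is split by the diagonal. So $K$ embeds in $h_nZ\subset\Gamma_nZ$, and the action of $h_0X$ on $K$ is the adjoint action inside $\Gamma_nZ$ through the diagonal. By the previous step and Lemma~\ref{lem-closed}(3), $K$ is trivial. This is a contradiction.
\end{proof}

\subsection{Closedness and Malcev's correspondence}
Let $T$ be a finite ordered set, and let $\ell(u)$ denote the linear part of $u\in\hL(T)$. The free group on $T$ maps to the group $\exp\hL(T)$.

\begin{lemma}\label{lem-decomp}
For $u\in\hL(T)$ there are $u_t,u_t'\in\hL(T)$, an integer $k\geq1$ and a group word $\lambda$ in $T$ with $\ell(\lambda)=k\ell(u)$, such that
\[u=\ell(u)+\sum_{t\in T}[t,u_t]\quad\text{in }\hL(T),\qquad u^k=\lambda\prod_{t\in T}(t,u_t')\quad\text{in }\exp\hL(T).\]
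\end{lemma}

\begin{proof}
A homogeneous element of length $m+1\geq2$ has the form $\sum_t[t,e_t]$ with $e_t$ homogeneous of length $m$. This gives the first formula.

For the second, choose $k$ so that $k\ell(u)$ has integer coefficients, and choose $\lambda$ with this linear part. Then $v=\lambda^{-1}u^k$ has no linear part. Suppose that $v$ and $\prod_t(t,u'_t)$ agree in lengths $\leq m$; for $m=1$ this holds with $u'_t=0$. Write their difference in length $m+1$ as $\sum_t[t,e_t]$. Replacing $u'_t$ by $u'_t+e_t$ changes the product by $\sum_t[t,e_t]$ plus terms of length $\geq m+2$. So the two now agree in lengths $\leq m+1$, and the process converges.
\end{proof}

\begin{proposition}\label{prop-transfer}
A locally nilpotent Lie algebra $\g$ is closed if and only if the group $\exp\g$ is closed.
\end{proposition}

\begin{proof}
For a set $S$, let $O(S)$ be the union of the $\hL(T)$ over all finite $T\subset S$. By local nilpotency, every $u\in O(S)$ defines a map $u:\g^S\to\g$. Consider the condition:
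\begin{quote}
$(\dagger)$ For every set $S$ and every family $(w_s)_{s\in S}$ in $O(S)$ whose linear parts form a basis of $\Q^{(S)}$, the map $w:\g^S\to\g^S$ is bijective.
\end{quote}
Lie words and group words both define elements of $O(S)$. So $(\dagger)$ implies that $\g$ and $\exp\g$ are closed. We show that closedness of either one implies $(\dagger)$.

Fix such a family $w$. Introduce a new variable $y_u$ for each $u\in O(S)$, and choose decompositions of each $u$ as in Lemma~\ref{lem-decomp}. According to whether $\g$ or $\exp\g$ is closed, put
\[\rho_u=y_u-\ell(u)-\sum_t[t,y_{u_t}]\qquad\text{or}\qquad\rho_u=y_u^{-k}\,\lambda\prod_t(t,y_{u'_t}).\]
This is a finite word whose linear part is a non-zero multiple of $y_u-\ell(u)$. For every $x\in\g^S$, it evaluates to $0$ at the point $\sigma(x)=(x,(v(x))_{v\in O(S)})$.

Define two endomorphisms of the free Lie algebra, respectively the free group, on $S\sqcup\{y_u\}$:
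\[\varphi(s)=s,\qquad\psi(s)=y_{w_s},\qquad\varphi(y_u)=\psi(y_u)=\rho_u.\]
The elements $s$ and $y_u-\ell(u)$ form a basis of the rational abelianization, so $\varphi$ is nonsingular. Modulo the span of the $y_u-\ell(u)$ we have $y_{w_s}\equiv\ell(w_s)$, so $\psi$ is nonsingular too.

Since $\varphi^*$ is injective, the common zeros of the $\rho_u$ are exactly the points $\sigma(x)$. Hence, for $b\in\g^S$, the map $\sigma$ is a bijection from $w^{-1}(b)$ to $(\psi^*)^{-1}(b,0)$. The latter is a single point.
\end{proof}

\begin{corollary}\label{cor-local}
The functor $\Phi$ restricts to an equivalence between locally nilpotent local dgls and locally nilpotent $H\Q$-local pointed connected spaces. Every nilpotent dgl is local.
\end{corollary}

\begin{proof}
For $L\in\LN^\D$, Theorem~\ref{thm-lie}(b) and Propositions~\ref{prop-local} and~\ref{prop-transfer} show that $L$ is local if and only if $\Phi(L)$ is. Closed groups are uniquely divisible by Lemma~\ref{lem-closed}(1), so every locally nilpotent $H\Q$-local space is rational and lies in $\LN^\Sp$. The last claim follows from Lemma~\ref{lem-nilclosed} and Proposition~\ref{prop-local}.
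\end{proof}

\begin{remark}\label{rmk-example}
Let $A=\Q[v_1,v_2,\dots]/(v_1^2,v_2^2,\dots)$, graded by word length, and let the abelian Lie algebra $A_1$ act on $M=\prod_kA_k$ by multiplication. Then $\g=A_1\ltimes M$ is an inverse limit of nilpotent Lie algebras, so it is local. It is locally nilpotent, because any product of $r+1$ elements from the span of $v_1,\dots,v_r$ is zero. It is not nilpotent, because $v_1\cdots v_r\neq0$ for all $r$.
\end{remark}

\section{An obstruction}

We exhibit one local Lie algebra to which $\Phi_0$ cannot be extended. We then find it inside every local dgl that fails to be locally nilpotent.

\subsection{The completed lamplighter Lie algebra}
Let $P=\Q x\ltimes\Q[[t]]$, where $\Q[[t]]$ is abelian and $[x,f]=tf$. It is the inverse limit of the finite-dimensional nilpotent Lie algebras $P_k=\Q x\ltimes\Q[t]/(t^k)$, so it is local. Let $\alpha$ be the automorphism of $P$ with $\alpha(x)=x$ and $\alpha(f)=e^tf$. It induces $e^{\ad x}$ on each $P_k$.

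\begin{lemma}\label{lem-cocycle}
The automorphism $\alpha$ acts non-trivially on $\HH^2P$.
\end{lemma}

\begin{proof}
The series $1,e^t,e^{2t}$ are linearly independent over $\Q(t)$. Choose $\Q(t)$-linear maps $p,q:\Q((t))\to\Q(t)$ with
\[p(1)=q(e^t)=1,\qquad p(e^t)=p(e^{2t})=q(1)=q(e^{2t})=0.\]
Choose a $\Q$-linear map $\mu:\Q(t)\to\Q$ with $\mu(1)=1$, and write $\overline r(t)=r(-t)$. Define an alternating form $\omega$ on $P$ by $\omega(x,-)=0$ and
\[\omega(f,g)=\mu\bigl(p(f)\,\overline{q(g)}-p(g)\,\overline{q(f)}\bigr)\qquad(f,g\in\Q[[t]]).\]
Then $\omega(tf,g)+\omega(f,tg)=0$, which is the only non-trivial instance of the cocycle identity. We have $\omega(1,e^t)=1$, whereas $(\alpha^*\omega)(1,e^t)=\omega(e^t,e^{2t})=0$. Coboundaries vanish on the abelian subalgebra $\Q[[t]]$, so $\alpha^*\omega-\omega$ is not a coboundary.
\end{proof}

\begin{proposition}\label{prop-nogo}
Let $\Y\subset\D$ be a full subcategory containing $\N^\D$ and $P$. There is no fully faithful functor $\Psi:\Ho\Y\to\Ho\Sp$ whose restriction to $\Ho\N^\D$ is isomorphic to $\Phi_0$.
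\end{proposition}

\begin{proof}
Suppose $\Psi$ exists, and put $Y=\Psi(P)$. The map $\Q\to P$, $1\mapsto x$, gives a map $B\exp\Q\to Y$. Let $\xi\in\pi_1Y$ be the image of $1$. Letting $\xi$ act on $\id_Y\in[Y,Y]$ gives a pointed map $c_\xi:Y\to Y$ which is freely homotopic to the identity and induces conjugation by $\xi$ on $\pi_1$. This construction is natural: $f\circ c_\xi\simeq c_{f_*\xi}\circ f$ for every pointed map $f$. By fullness, $c_\xi=\Psi(a)$ for an endomorphism $a$ of the Lie algebra $P$.

Let $p_k:P\to P_k$ be the projection. By \eqref{eq-exp}, $\Psi(P_k)\simeq B\exp P_k$ and $\Psi(p_k)_*\xi=x$. Conjugation by $x$ in $\exp P_k$ is $e^{\ad x}$, so $c_x=\Psi(e^{\ad x})$. Naturality and faithfulness give $p_ka=e^{\ad x}p_k$ for all $k$. Therefore $a=\alpha$.

Finally, $\Psi(\Q[1])\simeq K(\Q,2)$, so \eqref{eq-rep} gives a bijection
\[\HH^2P\cong[P,\Q[1]]\cong[Y,K(\Q,2)]=H^2(Y;\Q)\]
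under which $\alpha^*$ corresponds to $c_\xi^*$. But $c_\xi^*$ is the identity, contradicting Lemma~\ref{lem-cocycle}.
\end{proof}

\subsection{Local dgls that are not locally nilpotent}
A Lie algebra is \emph{Engel} if for all elements $u,v$ there is a $k$ with $\ad(u)^kv=0$. We use Zelmanov's theorem \cite{Zelmanov}: in characteristic zero, if a single $k$ works for all $u$ and $v$, then the Lie algebra is nilpotent.

\begin{proposition}\label{prop-engel}
A closed Engel Lie algebra $\g$ is locally nilpotent.
\end{proposition}

\begin{proof}
Let $T\subset\g$ be finite. Using Lemma~\ref{lem-decomp}, form the system
\[y_u=\ell(u)+\sum_{t\in T}[t,y_{u_t}]\qquad(u\in\hL(T)).\]
It has a solution in $\g$. Let $\h$ be the subalgebra generated by $T$ and the $y_u$. It is spanned by $T$ modulo $[\h,\h]$, so $T$ generates every $\h/\gamma_k\h$.

Let $\ev_k:\hL(T)\to\h/\gamma_k\h$ be evaluation. The elements $\ev_k(u)$ solve the system in $\h/\gamma_k\h$, which is closed, so $\ev_k(u)$ is the class of $y_u$. Thus $\theta=(\ev_k)_k:\hL(T)\to\prod_k\h/\gamma_k\h$ is a homomorphism whose image lies in the image of $\h$, and is therefore Engel. Its kernel is closed for the length topology.

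\underline{A nilpotent ideal}: The topologically closed sets $\{(u,v):\theta(\ad(u)^kv)=0\}$, $k\geq1$, cover the complete metric space $\hL(T)^2$. By Baire's theorem, one of them contains a set $(u_0+W)\times(v_0+W)$, where $W$ consists of the series with terms of length $\geq m$ only. For $u,v\in W$ and all $r\in\Q$ we get
\[\theta\bigl(\ad(u_0+ru)^k(v_0+rv)\bigr)=0.\]
The coefficient of $r^{k+1}$ gives $\theta(\ad(u)^kv)=0$. So $\theta(W)$ is nilpotent by Zelmanov's theorem.

\underline{$\e=\theta(\LL(T))$ is nilpotent} (compare \cite{Gruenberg}): The ideal $J=\e\cap\theta(W)$ is nilpotent and of finite codimension. Since $\e$ is finitely generated and $\e/J$ is finitely presented, $J/[J,J]$ is a finitely generated module over the enveloping algebra of $\e/J$. Every element of $\e/J$ acts on it locally nilpotently, so it is finite-dimensional by the Poincar\'e--Birkhoff--Witt theorem. As $J$ is nilpotent, $J$ is finite-dimensional, and so is $\e$. By Engel's theorem, $\e$ is nilpotent, say of class at most $c$.

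\underline{Conclusion}: Since $\e$ surjects onto $\h/\gamma_{c+2}\h$, we have $\gamma_{c+1}\h=[\h,\gamma_{c+1}\h]$. By Lemma~\ref{lem-closed}(3), $\gamma_{c+1}\h=0$. So $T$ generates a nilpotent subalgebra.
\end{proof}

In the next statement, and in the definition of a hereditary class, $H_0L\ltimes H_0L$ denotes the semidirect product of $H_0L$ with its adjoint module.

\begin{proposition}\label{prop-embed}
If a local dgl $L$ is not locally nilpotent, then $P$ embeds in $H_0L\ltimes H_nL$ for some $n\geq0$.
\end{proposition}

\begin{proof}
Each $\Gamma_nL$ is closed by Proposition~\ref{prop-local}. If every element of $H_0L$ acted locally nilpotently on every $H_nL$, then each $\Gamma_nL$ would be Engel, and so locally nilpotent by Proposition~\ref{prop-engel}. Hence there are $n\geq0$, $z\in H_0L$ and $m\in H_nL$ with $\ad(z)^km\neq0$ for all $k$.

For $f\in\Q[[t]]$, put $\partial f=(f-f(0))/t$. The system
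\[y_f=f(0)m+[z,y_{\partial f}]\qquad(f\in\Q[[t]])\]
has a unique solution in $\Gamma_nL$. It lies in $H_nL$: for $n\geq1$, its image in $H_0L$ solves a system which also has the zero solution.

For $r\in\Q$, the families $(y_{rf+g})_{f,g}$ and $(ry_f+y_g)_{f,g}$ solve one and the same system, so $f\mapsto y_f$ is linear. The equations give $y_1=m$ and $y_{tf}=[z,y_f]$.

Suppose $y_f=0$. Since $gf=g(0)f+t(\partial g)f$, we get $y_{gf}=[z,y_{(\partial g)f}]$ for all $g$, so $y_{gf}=0$ by uniqueness. Thus the kernel of $f\mapsto y_f$ is an ideal of $\Q[[t]]$. It contains no power of $t$, so it is zero. The required embedding is $x\mapsto(z,0)$, $f\mapsto(0,y_f)$.
\end{proof}

\section{Models for spaces}

It remains to bring in coalgebras and algebras. The following is an $\infty$-categorical counterpart of Neisendorfer's comparison between all connected cdgcs and a class of dgls.

\begin{lemma}\label{lem-cdgc}
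The functor $\C$ induces an equivalence from the $\infty$-category of local dgls to $\CDGC_1^\infty$. Its inverse sends $C$ to the localization of $\Lc C$.
\end{lemma}

\begin{proof}
Regard $\DGL$ as a relative category with the homology equivalences, and $\CDGC_1$ as one with the quasi-isomorphisms. The functor $\C$ preserves weak equivalences by definition. So does $\Lc$, because the unit $C\to\C\Lc C$ is a quasi-isomorphism. The counit is a quasi-isomorphism, hence a homology equivalence. By \cite[Lem.~5.1]{Stonek}, $\Lc$ and $\C$ therefore induce inverse equivalences between the $\infty$-categorical localizations of these relative categories. Inverting the homology equivalences in $\DGL$ is the same as inverting them in $\D$, and this gives the $\infty$-category of local dgls \cite[Prop.~5.2.7.12]{HTT}.
\end{proof}

The \emph{homotopy Lie algebra} of a connected cdgc $C$ is the homology $H_*$ of the localization of $\Lc C$. We call it \emph{locally nilpotent} if $H_0\ltimes H_n$ is locally nilpotent for all $n\geq1$. If $L$ is local, for instance nilpotent, then the homotopy Lie algebra of $\C L$ is $H_*L$.

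A \emph{linearly compact cdga} is a cdga in the category of linearly compact (that is, pro-finite-dimensional) vector spaces with the completed tensor product. Cdgas of finite type are examples. Linear duality is an exact symmetric monoidal anti-equivalence between vector spaces and linearly compact vector spaces. So it is an anti-equivalence between connected cdgcs and connected linearly compact cdgas, which preserves and reflects quasi-isomorphisms. The homotopy Lie algebra of such a cdga is by definition that of its continuous dual.

\begin{theorem}\label{thm-main}
The following $\infty$-categories are equivalent, where quasi-isomorphisms are inverted in the three algebraic cases and the opposite category is taken in $(2')$:
\begin{enumerate}
\item[$(1')$] locally nilpotent $H\Q$-local pointed connected spaces,
\item[$(2')$] connected linearly compact cdgas with locally nilpotent homotopy Lie algebra,
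\item[$(3')$] connected cdgcs with locally nilpotent homotopy Lie algebra,
\item[$(4')$] locally nilpotent local dgls.
\end{enumerate}
The equivalences extend those between \textup{(1)--(4)}. They match all nilpotent rational spaces, of any type, with all nilpotent dgls.
\end{theorem}

\begin{proof}
The equivalence $(4')\simeq(1')$ is Corollary~\ref{cor-local}. The equivalence $(4')\simeq(3')$ is the restriction of Lemma~\ref{lem-cdgc}, and $(3')\simeq(2')$ is linear duality. Nilpotent dgls lie in $(4')$ by Corollary~\ref{cor-local}, and correspond to nilpotent rational spaces by Theorem~\ref{thm-lie}. On the objects of finite type, the three functors are $\Phi_0$, $\C$ and linear duality, as in Theorem~\ref{thm-known}.
\end{proof}

By Lemma~\ref{lem-cdgc}, a class of local dgls is the same thing as a class of connected cdgcs up to quasi-isomorphism. So the last theorem says that $(3')$ is the largest hereditary class of coalgebras for which Theorem~\ref{thm-main} can hold.

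\begin{theorem}\label{thm-sharp}
Let $\Y$ be a hereditary class of local dgls containing $\N^\D$, viewed as a full subcategory of $\D$. The following are equivalent:
\begin{enumerate}
\item[(a)] Every object of $\Y$ is locally nilpotent.
\item[(b)] $\Phi_0$ extends to a fully faithful functor $\Y\to\Sp$.
\item[(c)] $\Phi_0$ extends to a fully faithful functor $\Ho\Y\to\Ho\Sp$.
\end{enumerate}
In particular, the equivalence between \textup{(3)} and \textup{(1)} does not extend to a fully faithful functor from $\CDGC_1^\infty$ to $\Sp$, even on homotopy categories.
\end{theorem}

\begin{proof}
Theorem~\ref{thm-lie} shows that (a) implies (b), and (b) clearly implies (c). Suppose some $L\in\Y$ is not locally nilpotent. By Proposition~\ref{prop-embed}, the local Lie algebra $P$ is a subalgebra of some $H_0L\ltimes H_nL$. So $P\in\Y$, and (c) fails by Proposition~\ref{prop-nogo}. For the last assertion, apply Proposition~\ref{prop-nogo} to the class of all local dgls and use Lemma~\ref{lem-cdgc}.
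\end{proof}

\end{document}
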